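\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pf}{\noindent {\bf Proof: }}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Infinite words of minimal Abelian complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all aperiodic words, and all periodic words, on
$n$ letters whose Abelian complexity is ultimately at most $n$. It
follows that a word whose Abelian complexity is ultimately equal to
its number of letters has at most 3 letters occurring infinitely
often. The case $n=3$ answers a question of Richomme et al. We also
show that rationally independent letter frequencies force the mean
Abelian complexity to be at least $2^{n-1}$. This is best possible,
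and answers a question of Andrieu and Vivion.
\end{abstract}

\section{Introduction}
Sturmian words can be recognized by counting their factors up to
anagrams. The search for words on larger alphabets for which this
count is equally small goes back to Rauzy \cite{Rau83}. In this paper
we find all such aperiodic words, on every alphabet, with no
assumption of recurrence.

For a finite word $u$, let $|u|_a$ be the number of occurrences of the
letter $a$ in $u$, and let $[u]$ be the vector $(|u|_a)_a$. If $u$ is
a factor of an infinite word $w=w_0w_1\cdots$, then $[u]$ is an {\bf
Abelian factor} of $w$. We write $A_m(w)$ for the set of Abelian
factors of length $m$. The function $\rho_w(m)=|A_m(w)|$ is the {\bf
Abelian complexity} of $w$. An {\bf $n$-letter word} is one in which
exactly $n$ letters occur. A word is {\bf recurrent} if each of its
factors occurs infinitely often, and {\bf aperiodic} if it is not
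ultimately periodic. A word over $\{0,1\}$ is {\bf balanced} if the
numbers of $0$'s in two factors of the same length never differ by
more than 1. The {\bf Sturmian words} are the aperiodic balanced
words. In such a word the frequency $\alpha$ of $0$ is irrational, and
every factor $u$ satisfies $\bigl||u|_0-\alpha|u|\bigr|\le 1$; see
\cite[Chapter 2]{Lot02}.

Coven and Hedlund \cite{CH73} proved that the Sturmian words are the
aperiodic words with constant Abelian complexity 2. Richomme, Saari,
and Zamboni \cite{RSZ09,RSZ11} gave two families of recurrent words
with constant Abelian complexity 3, and asked for a characterization
of all such words. Currie and Rampersad \cite{CR11} proved that for
$n\ge4$ no recurrent word has constant Abelian complexity $n$. Saarela
\cite{Saa09} showed that any ultimately constant value can be attained
by a recurrent word, but his words are binary. Recently Andrieu and
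Vivion \cite{AV26} proved a conjecture of Rauzy by showing that for
$n\ge3$, an $n$-letter word with rationally independent letter
frequencies cannot have Abelian complexity ultimately equal to $n$.

Call an $n$-letter word $w$ {\bf thin} if $\rho_w(m)\le n$ for all
sufficiently large $m$. To describe the thin words we need three
constructions. A {\bf colouring} of a word over $\{0,1\}$ is obtained
by replacing its $0$'s alternately by $a$ and $b$; this construction
is familiar from work of Graham \cite{Gra73} and Hubert \cite{Hub00}.
For coprime integers $0<j<N$, a {\bf $(j,N)$-strip word} is a word
over $\{0,1\}$ in which every factor $u$ satisfies
$\bigl|N|u|_0-j|u|\bigr|\le N$. Finally, for distinct letters $s,t$
and a finite word $q$, let $\E(s,t,q)$ be the set of suffixes of words
in $\{stq,tsq\}^\omega$. We consider the following types of words, up
to renaming letters.
\begin{enumerate}
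\item[I.] Sturmian words.
\item[II.] Colourings of Sturmian words.
\item[III.] Colourings of $(j,N)$-strip words, where $j$ is even.
\item[IV.] Words of $\E(1,2,\,34\cdots r\cdots43)$, where $r\ge4$.
Here we put $N=2r-3$.
\item[V.] Words of $\E(1,3,\,21412)$. Here we put $N=7$.
\end{enumerate}

\begin{theorem}\label{main}
Every $n$-letter word $w$ has $\rho_w(m)\ge n$ for infinitely many
$m$. An aperiodic $n$-letter word $w$ is thin if and only if
$w=t_1\cdots t_kw'$, where $k\ge0$, each letter $t_i$ occurs just once
in $w$, and $w'$ is an aperiodic word of one of the types {\rm I--V}.
In that case $\rho_w(m)=n$ for all $m\ge1$, except that
$\rho_w(m)=k+3$ when $w'$ has type {\rm IV} or {\rm V} and $N$ divides
$m$.
\end{theorem}

\begin{theorem}\label{periodic}
A periodic word is thin if and only if, up to renaming letters, it is
\begin{enumerate}
\item[(a)] a balanced word on at most two letters, or a colouring of
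a balanced word;
\item[(b)] a word of type {\rm III}, {\rm IV} or {\rm V};
\item[(c)] a suffix of $C_n=(12\cdots n)^\omega$, of
$Z_n=(12\cdots n\cdots32)^\omega$ or of
$Z'_n=(112\cdots n\cdots32)^\omega$, where $n\ge3$; or
\item[(d)] a suffix of $\sigma_i^\omega$ for one of the seven words
$$\sigma_1=1213121,\quad \sigma_2=11211343,\quad
\sigma_3=2131211411,\quad \sigma_4=41231321,$$
$$\sigma_5=4123121321,\quad \sigma_6=4123151321,\quad
\sigma_7=412315651321.$$
\end{enumerate}
\end{theorem}

The remaining thin words are ultimately periodic. We do not list their
possible preperiods, but the next theorem applies to them too.

\begin{theorem}\label{three}
Let $w$ be any $n$-letter word with $\rho_w(m)=n$ for all sufficiently
large $m$. Then at most three letters occur infinitely often in $w$.
\end{theorem}

Theorem~\ref{three} contains the theorem of Currie and Rampersad, with
recurrence removed and ``constant'' weakened to ``ultimately
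constant''. The bound three is attained for every $n\ge3$, by
Theorem~\ref{main}. Type IV shows how nearly their theorem fails: a
recurrent aperiodic $n$-letter word can have exactly $n$ Abelian
factors of every length not divisible by $2n-3$.

Theorem~\ref{main} also shows that the recurrent words with constant
Abelian complexity 3 are exactly the recurrent aperiodic words of
types II and III. The two families of Richomme et al.\ come from type
II and from type III with $(j,N)=(2,3)$. The other pairs $(j,N)$ give
further families; for example, $(2,5)$ gives
$\{a11b1,1a1b1\}^\omega$. Since $a$ and $b$ have equal frequencies in
a colouring, Rauzy's conjecture is another consequence.

Andrieu and Vivion \cite[Question 1]{AV26} define $\kappa(n)$ to be
the least integer bounding the Abelian complexity of some $n$-letter
word with rationally independent frequencies. They prove that
$\kappa(n)\ge n+1$ for $n\ge3$, and ask whether $\kappa(n)=2^{n-1}$,
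the value attained by hypercubic billiard words \cite{AV23}. We show
that the answer is yes.

\begin{theorem}\label{independent}
If the letter frequencies of an $n$-letter word $w$ exist and are
rationally independent, then
$$\liminf_{M\to\infty}\frac1M\sum_{m=1}^M\rho_w(m)\ge2^{n-1}.$$
For each $n$ there is such a word with $\rho_w(m)\le2^{n-1}$ for all
$m$.
\end{theorem}

The graph and the triples used in Section~\ref{sec:rec}, and the
division into cases according to the cycle of the graph, are due to
Currie and Rampersad. We carry out that analysis afresh, since our
hypothesis is weaker, and since types IV and V arise in degenerate
subcases which the arXiv version of \cite{CR11} does not treat
separately. Theorem~\ref{independent} is a short application of a
theorem of van Hintum, Keevash, and Tiba \cite{HKT}.

\section{Proof that the listed words are thin}\label{sec:suff}
Write $e_a=[a]$. A {\bf path} of $w$ is a sequence of integer vectors
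$P_i$ with $P_{i+1}-P_i=e_{w_i}$; it is unique up to translation. A
{\bf window} is an occurrence of a factor. The window of length $m$ at
position $i$ gives the Abelian factor $P_{i+m}-P_i$, and we say that
its {\bf ends} are $i$ and $i+m$. Moving a window one step changes
this vector by $0$ or by some $e_s-e_t$. If $w$ has period $p$ and
$v=P_p-P_0$, then
\begin{equation}\label{per}
A_{hp\pm m}(w)=hv\pm A_m(w)
\end{equation}
whenever $m$ and $hp\pm m$ are positive.

\begin{lemma}\label{colour}
Let $w$ be a colouring of a word $y$ in which both letters have
positive frequency. If the factors of $y$ of length $m$ contain only
$d$ or $d+1$ zeros, then $\rho_w(m)\le3$. If $\rho_w(m)\le2$, then
some letter of $w$ has frequency in $\frac1m\Z$.
\end{lemma}
\pf An even number of zeros gives one Abelian factor of $w$, and an
odd number gives at most two. If $\rho_w(m)\le2$, then the elements of
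$A_m(w)$ agree in some coordinate, so some letter occurs equally often
in all windows of length $m$. $\Box$

Thus colourings of balanced words are thin, and words of type II have
constant Abelian complexity 3.

\begin{lemma}\label{zigzag}
The words in (c) and (d) of Theorem~\ref{periodic} are thin. If such a
word has $n\ge4$ letters, then $\rho(3)=n$, and also $\rho(2)=n$
unless the word is $Z_n$. The word $Z'_n$ has $\rho(m)=n$ whenever
$2n-1$ does not divide $m$.
\end{lemma}
\pf Word $C_n$ has period $n$, so it is thin. Words $Z_n$ and $Z'_n$
have periods $p=2n-2$ and $p=2n-1$, and each is invariant under a
reflection of $\Z/p\Z$. For $0<m<p$ the reflection permutes the $p$
windows of length $m$, fixing at most two of them, and exactly one if
$p$ is odd. This leaves at most $n$ orbits, and exactly $n$ for
$Z'_n$. Windows in the same orbit are anagrams.

For $Z'_n$, place the letters at half-integers so that the letter at
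$r$ is $\|r\|+\frac12$, where $\|r\|$ is the distance to $p\Z$. Moving
the centre of a window from $c-\frac12$ to $c+\frac12$ changes the sum
of its letters by $\|c+m/2\|-\|c-m/2\|$, which is positive for
$0<c<p/2$. Different orbits therefore give different Abelian factors.

For $\sigma_i^\omega$, by (\ref{per}) it is enough to list the windows
of length $m\le|\sigma_i|/2$. One finds $\rho(m)=n$ in every instance,
except that $\rho(5)=4$ for $\sigma_6^\omega$. The claims about
$\rho(2)$ and $\rho(3)$ for $C_n$ and $Z_n$ are immediate. $\Box$

Let $y$ be a $(j,N)$-strip word. After adding a constant, the integers
$N|y_0\cdots y_{i-1}|_0-ji$ lie in $\{0,\ldots,N\}$. A letter $0$ adds
$N-j$, and a letter $1$ subtracts $j$. The next letter is therefore
forced except at the value $j$, from which either $01$ or $10$ leads
to $N-j$. Since $\gcd(j,N)=1$, exactly $N-2$ forced letters then lead
back to $j$. If they spell $\pi$, the $(j,N)$-strip words are thus the
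words of $\E(0,1,\pi)$. When $j$ is even, their colourings are, up to
exchanging $a$ and $b$, the words of $\E(a,1,q)$, where $q$ is a
colouring of $\pi$.

Each of the types III--V therefore consists of sets $\E(s,t,q)$ with
$|stq|=N$. We call these sets {\bf exchange families}. The {\bf
skeletons} of such a family are $(stq)^\omega$ and $(tsq)^\omega$, and
a {\bf cut} is a position between the first two letters of a block
$stq$ or $tsq$. By compactness, if all the factors of an infinite word
are factors of a member of an exchange family, then the word belongs
to that family.

\begin{lemma}\label{exchange}
Let $\E=\E(s,t,q)$ be an exchange family on $n$ letters, and let
$v=[stq]$. If $N\nmid m$, then all words of $\E$ have the same set
$A_m$, and it has $n$ elements. If $m=hN$ and $w\in\E$, then
$$hv\in A_m(w)\subseteq\{hv,\ hv+e_s-e_t,\ hv-e_s+e_t\},$$
and the inclusion is an equality if $w$ is aperiodic.
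\end{lemma}
\pf Let $m=hN$. A window has vector $hv$ unless both its ends are cuts
in blocks of different kinds. If one of the two orders of these blocks
never arises, then the sequence of blocks is ultimately constant on
each residue class modulo $h$, so $w$ is ultimately periodic.

Let $N\nmid m$. At most one end of a window is a cut, so each window
is an anagram of a factor of a skeleton. Conversely, if a block occurs
infinitely often in $w$, then $w$ has all the Abelian factors of
length $m$ of the corresponding skeleton. It remains to show that the
two skeletons have the same $n$ Abelian factors of length $m$.

In type III, $jm/N$ is not an integer, so a factor of length $m$ of a
strip word has $\lfloor jm/N\rfloor$ or $\lceil jm/N\rceil$ zeros. As
in Lemma~\ref{colour}, the skeletons together have at most three
Abelian factors of length $m$. Each has at least three, because the
frequencies $(j/2)/N$ and $(N-j)/N$ are in lowest terms.

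In types IV and V the word $q$ is a palindrome, so the skeletons are
mirror images and have the same Abelian factors. In type V one finds
$\rho(1)=\rho(2)=\rho(3)=4$, and (\ref{per}) gives the rest. In type
IV, identifying the letters $1$ and $2$ turns a skeleton into
$Z'_{n-1}$, whose Abelian factors of length $m$ correspond to the
$n-1$ orbits of windows. A window with no end at a cut has equally
many $1$'s and $2$'s. The other two windows form a single orbit; one
has an excess $1$ and the other an excess $2$. This gives $n$ Abelian
factors. $\Box$

Prefixing a new letter to a word increases $\rho(m)$ by exactly 1 for
each $m$. We have therefore proved the ``if'' parts of
Theorems~\ref{main} and~\ref{periodic}, and the values of $\rho_w$
stated in Theorem~\ref{main}.

\section{Proof of Theorems~\ref{main} and~\ref{periodic} for recurrent
words}\label{sec:rec}
We show that a recurrent thin word is of type I--V or is listed in
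Theorem~\ref{periodic}.

\begin{lemma}\label{return}
If $w$ is recurrent and $m\ge1$, then $\rho_w(m')\ge\rho_w(m)$ for
infinitely many $m'$.
\end{lemma}
\pf Take a prefix containing all factors of length $m$, and let it
recur at position $r$. For each window of length $m$ at a position $i$
inside this prefix we have
$P_{r+i+m}-P_i=(P_r-P_0)+(P_{i+m}-P_i)$. Thus $A_{r+m}(w)$ contains a
translate of $A_m(w)$. $\Box$

For the rest of this section, $w$ is a recurrent thin $n$-letter word.
By Lemma~\ref{return}, $\rho_w(m)\le n$ for every $m$. If $n\le2$ this
says that $w$ is balanced, so let $n\ge3$. Every suffix of $w$ has the
same factors as $w$, so we may discard a prefix whenever convenient.

\begin{lemma}\label{strip}
Suppose that $w$ is a colouring of $y$. Then $y$ is balanced, or $y$
is a $(j,N)$-strip word with $j$ even.
\end{lemma}
\pf Suppose that $y$ is not balanced. We begin with a standard
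argument (see \cite{CH73,Lot02}). Let $N$ be least such that $y$ has
factors $u,u'$ of length $N$ with $|u|_0-|u'|_0\ge2$. Split $u$ and
$u'$ at the same interior point. By minimality, the prefixes and the
suffixes each contribute exactly 1 to the difference. Hence $u=0\pi0$
and $u'=1\pi1$ for some word $\pi$. This applies to every such pair.
Putting $j=|\pi|_0+1$, we see that each factor of length $N$ other
than $0\pi0$ and $1\pi1$ has exactly $j$ zeros. Call a position {\bf
high}, {\bf low} or {\bf neutral} according as the window of length
$N$ there has $j+1$, $j-1$ or $j$ zeros. All three kinds occur, so
each gives just one Abelian factor of $w$. Consequently:
\begin{itemize}
\item[(P)] If $d$ is odd, the number of zeros preceding a window of
length $N$ with $d$ zeros always has the same parity.
\end{itemize}

The words $\pi01$ and $\pi10$ are primitive. Indeed, if $\pi01$ were a
proper power of $r01$, then $0\pi0$ would begin with $0r0$ and $1\pi1$
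would end with $1r1$, contrary to the choice of $N$. The argument for
$\pi10$ is the same.

Let $i<i'$ be consecutive non-neutral positions with $i'>i+1$. Since
the positions between them are neutral, the word
$z=y_{i+1}\cdots y_{i'+N-2}$ has period $N$. It begins with $\pi01$ if
$i$ is high, and with $\pi10$ if $i$ is low. It ends with $10\pi$ if
$i'$ is high, and with $01\pi$ if $i'$ is low. A high position is
never adjacent to a low one. By primitivity, then,
\begin{equation}\label{blocks}
z\in(\pi01)^+\pi\ \mbox{ from high to low},\qquad
z\in(\pi10)^+\pi\ \mbox{ from low to high}.
\end{equation}
By recurrence both transitions occur, so $\pi01\pi$ and $\pi10\pi$ are
factors of $y$.

Suppose that $j$ is odd. The $N-1$ windows of length $N$ in
$\pi01\pi$ are neutral, so (P) shows that $\pi$ contains no zero. Thus
$j=1$ and $1^N$ is a factor. The windows $01^{N-1}$ and $1^{N-1}0$ at
the two ends of a run of at least $N$ ones now contradict (P). Hence
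$j$ is even.

Let $c=(\pi01)^\omega$ and $\gamma_r=N|c_0\cdots c_{r-1}|_0-jr$, a
sequence of period $N$. For $0<m<N$, the factors of $c$ of length $m$
occur in $\pi01\pi$, hence in $y$. The difference
$\gamma_{r+m}-\gamma_r$ therefore takes one value, or two values
differing by $N$. Its mean is zero, so $|\gamma_{r+m}-\gamma_r|<N$.
Thus all $\gamma_r$ lie in a set of $N$ consecutive integers. Since
$\gamma_{r+1}\equiv\gamma_r-j\pmod N$, the value $\gamma_r$ determines
$c_rc_{r+1}\cdots$. By primitivity, $\gamma_0,\ldots,\gamma_{N-1}$ are
distinct. They are therefore $N$ consecutive integers in some order,
and $\gcd(j,N)=1$. The same holds for the sequence $\gamma'$ defined
from $(\pi10)^\omega$.

We claim that high and low positions alternate. Suppose that
consecutive non-neutral positions $i<i'$ are both high, and put
$r=i'-i$. If $r=1$, then $y_i=0$ contradicts (P). Otherwise $z$ is a
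prefix of $c$, and $\pi$ occurs in $c$ at position $r$, preceded by
$10$. Thus $N\nmid r$, and $\gamma_{r+h}-\gamma_h=\gamma_r\ne0$ for
$0\le h\le N-2$. A set of $N-1$ integers and its translate by
$\gamma_r$ then both lie among $N$ consecutive integers, so
$\gamma_r=\pm1$. As $j$ is even, $y_{i+1}\cdots y_{i'}$ has an odd
number of zeros. Since $y_i=y_{i'}$, so has $y_i\cdots y_{i'-1}$,
contradicting (P). If $i$ and $i'$ are both low and $r>1$, the same
argument applies with $\gamma'$. If they are both low and $r=1$, then
$1\pi=\pi1$, so $j=1$, which is odd. This proves the claim.

By (\ref{blocks}), a suffix of $y$ lies in $\{\pi01,\pi10\}^\omega$.
The sequences $\gamma$ and $\gamma'$ agree at $0,\ldots,N-2$, so
together they take $N+1$ consecutive values. Hence $y$ is a
$(j,N)$-strip word. $\Box$

Following \cite{CR11}, let $G$ be the graph on the letters with an
edge $ab$ for each $[ab]\in A_2(w)$. It is connected and has at most
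$n$ edges, so it has at most one cycle, which may be a loop. A {\bf
triple} is an element of $A_3(w)$, and $T(v)$ is the nonempty set of
triples $[avb]$ such that $avb$ is a factor of $w$. The next lemma is
taken from \cite{CR11}.

\begin{lemma}\label{triples}
If $u\ne v$, a triple in $T(u)\cap T(v)$ has the form $[uvz]$, where
either $uvz$ is a triangle of $G$, or $z\in\{u,v\}$ and $z$ carries a
loop. If $|T(v)|=1$, then $v$ has at most two neighbours, and if it
has two, then $w$ always passes through $v$ from one to the other.
\end{lemma}
\pf A triple $[uvz]$ in both sets makes $uv$, $vz$ and $uz$ edges. For
the second statement, each neighbour of $v$ appears next to $v$ in a
factor representing an element of $T(v)$. $\Box$

In particular, suppose that a tree hangs from a vertex $x_0$ by one
edge, and that $|T(v)|=1$ for all its vertices. Then it is a path
$x_1,\ldots,x_k$, and each visit of $w$ to it spells the word
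$X=x_1\cdots x_k\cdots x_1$. We call $X$ an {\bf excursion} of depth
$k$. In a word $x_{-1}x_0Xx_0$ with $x_{-1}$ not a letter of $X$,
consider the $k$ factors of length 4 beginning in the first $k$
positions, that is, at $x_{-1},x_0,\ldots,x_{k-2}$. We call these {\bf
inner}. We define the $k$ inner factors of length 5 of
$x_{-1}x_0Xx_0x_{-1}$ in the same way. If $x_{-1}\ne x_0$, no two
inner factors are anagrams, as one sees by comparing least subscripts.
If $x_{-1}=x_0$, this remains true for length 4, and for length 5 when
$k\ge3$. When $k\ge2$, every inner factor contains some $x_i$ with
$i\ge2$.

\subsection*{Case 1: Graph $G$ has no loop and no triangle.}
The $n$ sets $T(v)$ are disjoint, so each has one element. By
Lemma~\ref{triples}, $G$ is a path or a cycle, and $w$ is a suffix of
$Z_n$ or $C_n$, up to renaming.

\subsection*{Case 2: Graph $G$ has a loop.}
Let the loop be at $1$, and root the rest of $G$, which is a tree, at
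$1$. For $v\ne1$ with parent $v^-$, choose $\tau(v)\in T(v)$ as
follows. If $v$ is a leaf, let $\tau(v)=[v^-vv^-]$. Otherwise $w$ must
travel from $v^-$ to a child of $v$, so we can take
$\tau(v)=[v^-vv^+]$ for some child $v^+$. The sets $T(v)$, $v\ne1$,
are disjoint. There is thus at most one triple not of the form
$\tau(v)$; call it {\bf extra}. If $\tau(v)$ contains $1$, then either
it is $[1v1]$ with $v$ a leaf, or it contains a grandchild of $1$.
Each of the following factors, if it occurs, therefore represents the
extra triple:
\begin{equation}\label{extra}
111;\qquad b1c\ \ (b,c\ne1);\qquad 11b\mbox{ or }b11\ \
(b\ne1\mbox{ not a leaf}).
\end{equation}
Let $s$ be the number of leaves adjacent to $1$.

\subsubsection*{Case 2a: Word $w$ has a factor $b11$, where $b\ne1$ is
not a leaf.}
The extra triple is $[11b]$. By (\ref{extra}), every run of $1$'s has
length 2, and every child of $1$ other than $b$ is a leaf. We have
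$T(b)\subseteq\{\tau(b),[1b1]\}$, and $|T(v)|=1$ for $v\ne1,b$. A
visit to the branch at $b$ therefore spells either the single letter
$b$, or a fixed excursion $X$ of depth $k\ge2$ with $x_1=b$. Here
$n=1+s+k$.

In length 4 we have the $k$ inner factors of $11X11$, and $[111c]$ for
each of the $s$ leaves $c$. The factors $c11c'$ must connect the $s+1$
children of $1$, so they give at least $\max(s,1)$ more Abelian
factors. If $1b1$ occurs, we also have $[111b]$. Hence $1b1$ does not
occur, and $s\le1$.

If $s=0$, we obtain $(11X)^\omega$, which is $Z'_n$. If $s=1$, with
leaf $c$, every run of $1$'s lies between $b$ and $c$, and we obtain
$(11c11X)^\omega$. For $k=2$ this is $\sigma_2^\omega$. For $k\ge3$,
the inner factors of length 5 together with $11c11$, $1c11b$ and
$c11bx_2$ give $k+3=n+1$ Abelian factors, which is impossible.

\subsubsection*{Case 2b: Word $w$ has a factor $b1c$, where $b,c\ne1$
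and $b$ is not a leaf.}
The extra triple is $[b1c]$. By Lemma~\ref{triples} it lies in no
$T(v)$ with $v\ne1$, so each of these sets has one element. By
(\ref{extra}), a run of $1$'s either has length 1 and lies between $b$
and $c$, or has length 2 and lies between two leaves. If $c$ were
never adjacent to a run of length 2, then $w$ could not reach $11$
after visiting $b$. Thus every child of $1$ other than $b$, including
$c$, is a leaf which is sometimes adjacent to $11$. The branch at $b$
gives an excursion $X$ of depth $k\ge2$, and $n=1+s+k$.

In length 4 we have the $k$ inner factors of $c1X1c$, the $s$ Abelian
factors $[111d]$ with $d$ a leaf adjacent to $1$, the Abelian factor
$[1c1b]$, and $[d11d']$ for some leaves $d,d'$. This makes $n+1$,
which is impossible.

\subsubsection*{Case 2c: Every child of $1$ is a leaf.}
Here $s=n-1\ge2$. Let $k\ge1$ be the least length of a run of $1$'s
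between two leaves. In length $k+2$ we have $[1^{k+1}z]$ for each leaf
$z$, and $[a1^kb]$ for some leaves $a,b$, possibly equal. There can be
no others. Every run therefore has length $k$ ({\bf short}) or $k+1$
({\bf long}), and each short run lies between $a$ and $b$.

Let $G'$ be the graph on the leaves with an edge $zz'$ whenever a run
lies between $z$ and $z'$. It is connected, so its number $e$ of edges
is at least $s-1$. If $s=2$ and $e=1$, then the two leaves alternate,
and Lemma~\ref{strip} applies. We may thus assume that $e\ge2$.

In length $k+3$, each edge $zz'$ of $G'$ gives $[1^{k+1}zz']$. Let $f$
be the number of leaves $z$ for which $[1^{k+2}z]$ is an Abelian
factor, so that $e+f\le s+1$. A leaf is counted by $f$ if it is
adjacent to a long run, and every leaf is counted if $k\ge2$. Each
leaf other than $a$ and $b$ is adjacent to a long run. Since $G'$ is
connected and $e\ge2$, so is one of $a$ and $b$, say $a$. Thus
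$f\ge s-1$. It follows that $e=2$, $f=s-1$ and $s\le3$. Hence $k=1$,
$a\ne b$, and $b$ occurs only in the context $a1b1a$.

If $s=2$, then $w$ is made of blocks $a1b1$ and $a11$, and has the
factors $a1b1a$, $1a1b1$, $a11a1$. If $s=3$, with third leaf $c$, then
$w$ is made of blocks $a1b1$ and $a11c11$, and has the factors
$a1b1a$, $1a1b1$, $a11c1$, $11c11$. In either case we already have $n$
Abelian factors of length 5. Two consecutive equal blocks would add
$[b1a1b]$ or $[11a11]$. The blocks therefore alternate, and we obtain
$\sigma_1^\omega$ or $\sigma_3^\omega$.

\subsection*{Case 3: Graph $G$ has a triangle.}
Let the triangle be $abc$. There are no loops.

Suppose first that $n=3$. Then $[abc]$ is a triple, so some letter is
not the middle of any palindromic factor of length 3. The other two
letters alternate in $w$, and Lemma~\ref{strip} applies.

Now let $n\ge4$, and call the remaining vertices {\bf outer}. If $v$
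is outer, $T(v)$ is disjoint from all the other sets. Thus
$T=T(a)\cup T(b)\cup T(c)$ has at most three elements. After
relabelling, $w$ has a factor $xab$ with $x$ outer. Vertex $a$ has at
least three neighbours, so $|T(a)|\ge2$. The sets $T(a),T(b),T(c)$
cannot then be disjoint, and $[abc]\in T$. After $xab$, the word
cannot follow $(abc)^\omega$ forever. Its first departure from this
pattern gives a third triple $\theta$, which is one of
$$[aba],\ [bcb],\ [cac],\ [aby],\ [bcy],\ [cay]\qquad(y\mbox{ outer}).$$
Thus $T=\{[abc],[xab],\theta\}$, and $|T(v)|=1$ for each outer $v$.
The outer vertices are visited by an excursion $X$ of depth $k$ with
$x_1=x$ and, if $\theta$ involves a letter $y\ne x$, by an excursion
$Y$ of depth $k'$ with $y_1=y$. Between excursions, $w$ makes a {\bf
passage}, that is, a word of length at least 2 over $\{a,b,c\}$.

The excursions give $n-3$ inner Abelian factors of length 4. Each
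contains an outer letter and omits one of $a,b,c$. There are at most
three other Abelian factors of length 4. In particular, neither
$xabcabc$ nor its reversal occurs, since it would give $[xabc]$,
$[abca]$, $[bcab]$ and $[cabc]$.

\subsubsection*{Case 3a: Triple $\theta$ is $[aba]$, $[bcb]$ or
$[cac]$.}
A passage follows $(abc)^\omega$ for at most 5 letters and turns at
$\theta$. It cannot turn again, and its reversal also follows
$(abc)^\omega$ for at most 5 letters. If $\theta=[bcb]$, the only
passage is $abcba$, and the edge $ca$ is never used. This is a
contradiction.

If $\theta=[cac]$, the only passage is $abcacba$, and we obtain
$(Xabcacba)^\omega$. For $k=1$ this is $\sigma_4^\omega$. For $k\ge2$,
the inner factors of length 5 together with $x_2xabc$, $xabca$,
$abcac$ and $bcacb$ give $k+4=n+1$ Abelian factors.

If $\theta=[aba]$, the possible passages are
$$aba,\qquad abacba,\qquad abcaba,\qquad abcabacba.$$
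One of the last three occurs, giving $[xabc]$, $[abca]$ and $[bcab]$.
Each of the first three gives $[xaba]$, which is not inner when
$k\ge2$. For $k\ge2$ we are therefore left with
$(Xabcabacba)^\omega$. The inner factors of length 5 together with
$x_2xabc$, $xabca$, $abcab$ and $cabac$ again give $n+1$ Abelian
factors.

Hence $k=1$ and $n=4$. In length 5 we have $[baxab]$, $[xabca]$ and
$[abcab]$. The fourth passage adds $[cabac]$, each of the first three
adds $[axaba]$, and the first also adds $[xabax]$. Either only the
fourth passage occurs, and we obtain $\sigma_5^\omega$, or no passage
other than $abacba$ and $abcaba$ occurs, and $w$ has type V.

\subsubsection*{Case 3b: Triple $\theta$ is $[aby]$, $[bcy]$ or
$[cay]$.}
Now a passage never turns. Up to reversal, it is a prefix of
$(abc)^\omega$ of length at most 5, lying between $x$ and $y$. Its
length modulo 3 is determined by $\theta$. Length 5 would give
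$xabcaby$, where $y\ne x$ since $G$ has only one cycle. This gives the
four Abelian factors $[xabc]$, $[abca]$, $[bcab]$, $[caby]$, which is
impossible. Since the edge $ca$ is used, all passages have length 4,
and $\theta=[cay]$.

If $y=x$, then $w$ is made of blocks $Xabca$ and $Xacba$, so it has
type IV. If $y\ne x$, we obtain $(XabcaYacba)^\omega$, with
$n=3+k+k'$. By symmetry, let $k\le k'$. If $k\ge2$, the inner factors
of length 5 of $baXab$ and $caYac$, together with $x_2xabc$, $xabca$,
$abcay$ and $bcayy_2$, give $n+1$ Abelian factors. Hence $k=1$. For
$k'=1$ and $k'=2$ we obtain $\sigma_6^\omega$ and $\sigma_7^\omega$.
For $k'\ge3$, consider the factors
$$cbaxabc,\quad baxabca,\quad axabcay_1,\quad xabcay_1y_2,\quad
abcay_1y_2y_3,$$
and the $k'$ windows of length 7 centred at $y_1,\ldots,y_{k'}$ in the
first half of $Y$. These windows do not contain $x$. They are
distinguished from one another by the earliest letter they contain in
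the list $b,c,a,y_1,y_2,\ldots$, and the one containing $b$ has only
one $a$. We have $k'+5=n+1$ Abelian factors, which is impossible.

This completes the classification of recurrent thin words, and in
particular the proof of Theorem~\ref{periodic}. $\Box$

\section{Proof of Theorems~\ref{main} and~\ref{three}}
In this section we extend periodic words to the left, so that they and
their paths are indexed by $\Z$. Let $\xi$ be a word of period $p$
with path $Q$, and put $Q^*_i=Q_{i-1}+e_{\xi_i}$. Replacing $Q_i$ by
$Q^*_i$ exchanges the letters $\xi_{i-1}$ and $\xi_i$. Let $w$ be a
thin word on the same $n$ letters, with path $P$. We say that $w$ is
{\bf aligned} with $\xi$ if $A_m(\xi)\subseteq A_m(w)$ for all $m$,
and each residue class modulo $p$ contains infinitely many $i$ with
$P_i=Q_i$.

\begin{lemma}\label{aligned}
Let $w$ be aligned with $\xi$, and let $i\ge0$. If $\rho_\xi(m)=n$,
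then $Q_{i+m}-P_i$ and $P_i-Q_{i-m}$ lie in $A_m(\xi)$. Moreover,
$P_i\in\{Q_i,Q^*_i\}$.
\end{lemma}
\pf Let $v=Q_p-Q_0$. By (\ref{per}), the set $A_{hp\pm m}(\xi)$ has
$n$ elements, so it equals $A_{hp\pm m}(w)$ for large $h$. Choose a
large $h$ such that $P$ and $Q$ agree at $i+hp\pm m$. Then
$Q_{i\pm m}+hv-P_i\in hv\pm A_m(\xi)$, as required. Taking $m=1$, we
see that $P_i-Q_{i-1}$ and $Q_{i+1}-P_i$ are unit vectors with sum
$e_{\xi_{i-1}}+e_{\xi_i}$. This gives the last statement. $\Box$

\begin{lemma}\label{rigid}
Let $w$ be aligned with $\xi$.
\begin{enumerate}
\item Let $\xi$ be a skeleton of an exchange family $\E$. If $n=3$,
suppose also that $P_i=Q^*_i$ at infinitely many cuts. Then $w\in\E$.
\item Let $n\ge4$, and let $\xi$ be a word in (c) or (d) of
Theorem~\ref{periodic}. Then $Q_i-P_i$ takes at most three values.
\end{enumerate}
\end{lemma}
\pf For part 1, by Lemma~\ref{aligned} it is enough to show that
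$P_i=Q_i$ when $i$ is not a cut. Suppose first that $n=3$. Choose a
large $m$ such that $i+m$ is a cut and $P_{i+m}=Q^*_{i+m}$. Then
$N\nmid m$, so $A_m(w)=A_m(\xi)$. By Lemmas~\ref{exchange}
and~\ref{aligned}, this three-element set contains
$$Q_{i+m}-P_i,\quad Q^*_{i+m}-P_i,\quad Q_{i+m}-Q_i,\quad
Q^*_{i+m}-Q_i.$$
If $P_i\ne Q_i$, the set must be an arithmetic progression with
difference $e_a-e_1$. The number of $1$'s in a factor of length $m$
then takes three values, whereas in type III it takes only two.

Now let $n\ge4$, in either part, and suppose that $P_i\ne Q_i$. Write
$\xi_{i-3}\cdots\xi_{i+2}=fgstg'f'$. Then $s\ne t$ and
$Q_i-P_i=e_s-e_t$. By Lemmas~\ref{zigzag}, \ref{exchange}
and~\ref{aligned}, $[fgt]$ and $[sg'f']$ are triples of $\xi$. Unless
$\xi=Z_n$, also $gt$ and $sg'$ are edges of the graph $G$ of $\xi$.
For part 2 we show that there is at most one possible pair $\{s,t\}$.

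Let $\xi=Z_n$. By symmetry, take $t=s+1$. Then $[sg'f']$ is a triple
only if $t=n-1$, and $[fgt]$ is a triple only if $s=2$. Thus $n=4$ and
$\{s,t\}=\{2,3\}$.

In the other cases, $st$, $tg'$ and $sg'$ are all edges, so $G$ has a
loop or a triangle. This rules out $C_n$. If $G$ has a loop, then
$gstg'$ is $11t1$ or $1s11$. There is no such factor in $Z'_n$. In
$\sigma_2^\omega$ we must have $\{s,t\}=\{1,2\}$. In
$\sigma_3^\omega$ the pair $\{1,2\}$ is excluded, because $[124]$ is
not a triple, and only $\{1,4\}$ remains.

If $G$ has a triangle, then $g=g'$ and $gst$ is the triangle. In a
skeleton of type IV this happens only at a cut. In $\sigma_4^\omega$,
$\sigma_6^\omega$ and $\sigma_7^\omega$ it happens only with
$\{s,t\}=\{2,3\}$. In $\sigma_5^\omega$ and the skeletons of type V,
the pair $\{2,3\}$ is excluded, because $[134]$ is not a triple. Only
$\{1,3\}$ remains, and in type V this forces $i$ to be a cut. $\Box$

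We use the standard fact that for every infinite word $w$ there is a
uniformly recurrent word $z$ (one in which every factor recurs with
bounded gaps) whose factors are all factors of $w$ \cite{Fur81}. These
factors occur infinitely often in $w$. Suppose that $\rho_w$ is
bounded. A letter occurring infinitely often in $w$ then occurs with
bounded gaps; otherwise its number of occurrences in the windows of a
large length would take too many values. The letters of $z$ are
therefore exactly those occurring infinitely often in $w$.

\begin{lemma}\label{alloften}
Let $w$ be a thin $n$-letter word in which every letter occurs
infinitely often. Then $w$ is of type {\rm I--V} or is ultimately
periodic. If $n\ge4$, then $\rho_w(m)\le3$ for infinitely many $m$.
\end{lemma}
\pf We may assume that $n\ge2$. Take $z$ as above. It is a recurrent
thin $n$-letter word, so Section~\ref{sec:rec} applies to it.

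Suppose that $z$ has type I or II. Then $\rho_z(m)=n$ for all $m$, so
$A_m(w)=A_m(z)$ for large $m$. Let $\ell$ be a linear form such that
$\Delta=\sup|\ell([u])|$, taken over the factors of $z$, is finite.
Given $i,i'$ and $\varepsilon>0$, there are positions $r,r'$ in $w$,
as far to the right as we please, with
$\ell(P_r)-\ell(P_{r'})>\Delta-\varepsilon$. We have
$\ell(P_i)\le\ell(P_{r'})+\Delta$ and
$\ell(P_{i'})\ge\ell(P_r)-\Delta$, so
$\ell(P_i)-\ell(P_{i'})<\Delta+\varepsilon$. Hence
$|\ell([u])|\le\Delta$ for every factor $u$ of $w$. In type II, the
form $|u|_a-|u|_b$ shows that $w$ is a colouring. In both types, the
form $|u|_0-\alpha|u|$, with $a$ and $b$ counted as $0$, shows that
the underlying binary word has irrational frequency $\alpha$ and is
balanced. Thus $w$ has the same type as $z$.

Otherwise $z$ is periodic, or is an aperiodic member of an exchange
family. Let $\xi$ be $z$ in the first case and a skeleton in the
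second, with period $p$ and $v=Q_p-Q_0$. In both cases
$A_m(\xi)\subseteq A_m(z)\subseteq A_m(w)$ for all $m$. For large $h$,
the set $A_{hp}(w)$ contains $hv$ and has at most $n$ elements. Moving
a window step by step, we see that $P_{hp}-P_0-hv$ is bounded. Thus
$P_i-Q_i$ is bounded, whichever of the $p$ shifts of $\xi$ we use. Now
$w$ contains arbitrarily long factors of $z$. By the pigeonhole
principle we can shift $\xi$ and translate $Q$ so that the following
holds on arbitrarily long intervals. If $z$ is periodic, $P_i=Q_i$
throughout. If $z$ is aperiodic, $P_i=Q_i$ except at cuts, and at the
cuts both $P_i=Q_i$ and $P_i=Q^*_i$ occur, by uniform recurrence. In
particular $w$ is aligned with $\xi$. If $z$ is aperiodic,
Lemma~\ref{rigid} shows that $w$ lies in the same exchange family.

Let $z$ be periodic, and put $S=\{i:P_i\ne Q_i\}$. If $S$ is finite,
then $w$ is ultimately periodic. Suppose that $S$ is infinite. It has
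arbitrarily long gaps, so some residue class $r$ modulo $p$ contains
elements of $S$ immediately preceded by arbitrarily long gaps. Define
a word $z^*$ by a path which passes through $Q_i$ for $i\not\equiv r$,
and through $Q_i$ or $Q^*_i$ for $i\equiv r$, the choices being made
according to a binary sequence containing every finite binary word.
Then $z^*$ is recurrent and aperiodic, and it contains every factor of
$z$. Also
$$A_m(z^*)=A_m(\xi)\cup\{Q_{r+m}-Q^*_r,\ Q^*_r-Q_{r-m}\},$$
so $\rho_{z^*}(m)$ depends only on $m$ modulo $p$.

We claim that $z^*$ is thin. Given $m$, fix $i_1\in S$ with
$i_1\equiv r$, and fix $i_0>i_1$ with $i_0\notin S$ and
$i_0\equiv r-m$. Choose a large $i_2\in S$ with $i_2\equiv r$,
preceded by a gap longer than $i_0-i_1$, and put $m'=i_2-i_0$. Then
$m'\equiv m$ and $i_1+m'\notin S$. The windows of $w$ of length $m'$
at $i_1$ and $i_0$ give $Q_{r+m'}-Q^*_r$ and $Q^*_r-Q_{r-m'}$. Hence
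$A_{m'}(z^*)\subseteq A_{m'}(w)$, and $\rho_{z^*}(m)\le n$, as
claimed.

Since $z^*$ has rational frequencies, Section~\ref{sec:rec} shows that
it lies in an exchange family $\E$. Then $z\in\E$ also, so $w$ has all
the Abelian factors of a skeleton of $\E$. The vector of a block of
$\E$ has coprime coordinates, so $v$ is an integer multiple of it.
Modulo $\Z v$, the path $P$ visits every point of the path of $z^*$
infinitely often, and $z^*$ uses both blocks of $\E$. Thus $w$
satisfies the hypotheses of part 1 of Lemma~\ref{rigid} for a skeleton
of $\E$, and $w\in\E$. This proves the first statement.

Let $n\ge4$. If $w$ lies in an exchange family, the second statement
follows from Lemma~\ref{exchange}. Otherwise $w$ has a periodic suffix
$\xi$, which is thin. If $\xi$ were in an exchange family, then $w$
would be aligned with one of its skeletons, and would lie in that
family by Lemma~\ref{rigid}. Hence $\xi$ is in (c) or (d) of
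Theorem~\ref{periodic}, and we can take $P_i=Q_i$ for all large $i$.
For large $h$ we then have $A_{hp}(w)=\{hv+Q_i-P_i:i\ge0\}$, which has
at most three elements by Lemma~\ref{rigid}. $\Box$

We can now finish both proofs. Let $w$ be an $n$-letter word. If
$\rho_w$ is unbounded there is nothing to prove, so suppose that it is
bounded. Let $k$ letters occur only finitely often, with $K\ge k$
occurrences in all, and put $n'=n-k$. Let $w'$ be the suffix following
the last of these occurrences, with $w'=w$ if $k=0$. For large $m$,
the windows starting before $w'$ contain $1,2,\ldots,K$ of these
occurrences, each number being attained. Thus
\begin{equation}\label{transient}
\rho_w(m)\ge K+\rho_{w'}(m).
\end{equation}
Applying Lemma~\ref{return} to a uniformly recurrent word whose
factors occur in $w'$, we get $\rho_{w'}(m)\ge n'$ for infinitely many
$m$. This proves the first statement of Theorem~\ref{main}.

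Now let $w$ be thin. By (\ref{transient}), $w'$ is thin and $K=k$.
Suppose that $w$ is aperiodic or that $n'\ge4$. We claim that
$w=t_1\cdots t_kw'$. If not, some position $i$ before $w'$ carries a
letter which occurs infinitely often. For each large $m$ with
$\rho_{w'}(m)=n'$, equality holds in (\ref{transient}). The windows of
length $m$ at $i$ and $i+1$ must then be anagrams, so $w_{i+m}=w_i$.

If $n'\le3$, then $w'$ is an aperiodic word of type I, II or III by
Lemma~\ref{alloften}. It has $\rho_{w'}(m)=n'$ for all $m$, so $w$ is
ultimately constant, a contradiction. If $n'\ge4$, then a suffix of
$w'$ is of type IV or V, or is in (c) or (d) of
Theorem~\ref{periodic}. Let $p$ be its block length or period. By
Lemmas~\ref{zigzag} and~\ref{exchange} and (\ref{per}), we have
$\rho_{w'}(m)=n'$ for all large $m\equiv1,2,3\pmod p$, or, in the case
of $Z_{n'}$, for all large $m\equiv-1,1,3\pmod p$. The suffix thus
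contains three consecutive equal letters, or, in the case of $Z_{n'}$,
three equal letters spaced two apart. None of these words does. This
proves the claim.

If $w$ is aperiodic, the claim and Lemma~\ref{alloften} complete the
proof of Theorem~\ref{main}. If $n'\ge4$, they give
$\rho_w(m)=k+\rho_{w'}(m)\le k+3<n$ for infinitely many $m$, which
proves Theorem~\ref{three}. $\Box$

\section{Proof of Theorem~\ref{independent}}
We use the following discrete Brunn--Minkowski inequality, conjectured
by Ruzsa.

\begin{theorem}[van Hintum, Keevash, and Tiba \cite{HKT}]\label{bm}
For each $n\ge1$ and $\varepsilon>0$ there is an integer $H$ with the
following property. If $A,B\subset\Z^n$ are finite and nonempty, and
$B$ is not covered by $H$ parallel hyperplanes, then
$|A+B|^{1/n}\ge|A|^{1/n}+(1-\varepsilon)|B|^{1/n}$.
\end{theorem}

Let $w$ have rationally independent frequencies, let $P$ be its path,
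and put $B_M=\{P_0,\ldots,P_M\}$. Fix $\varepsilon\in(0,1)$ and the
corresponding $H$. We claim that for large $M$, the set $B_M$ is not
covered by $H$ parallel hyperplanes. Otherwise, for every $M$ there is
a linear form of norm 1 taking at most $H$ values on $B_M$. A limit
point $\ell$ of these forms takes at most $H$ values on the whole
path, since among any $H+1$ points the same two have equal values
infinitely often along a convergent subsequence. Thus $\ell$ is
constant on infinitely many $P_i$. The differences of these points are
integer vectors spanning a proper subspace. This subspace contains the
frequency vector, which is a limit of vectors
$(P_i-P_{i_0})/(i-i_0)$. This contradicts rational independence.

Each nonzero element of $B_M-B_M$ is, up to sign, an Abelian factor of
length at most $M$. By Theorem~\ref{bm} with $A=-B_M$ and $B=B_M$, for
large $M$ we have
$$1+2\sum_{m=1}^M\rho_w(m)\ge|B_M-B_M|\ge(2-\varepsilon)^n(M+1).$$
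Letting $M\to\infty$ and then $\varepsilon\to0$ gives the lower bound.

The upper bound is attained by hypercubic billiard words, as announced
by Andrieu and Vivion \cite{AV23}; we include a proof. Let
$\alpha\in\mathbb{R}^n$ have positive, rationally independent
coordinates with sum 1. As $t$ increases from 0, the vector
$\lfloor t\alpha\rfloor$ of integer parts changes in one coordinate at
a time. Its successive values $P_0,P_1,\ldots$ form the path of a word
$w$ with frequency vector $\alpha$. Put $P_{-i}=-ie_1$ for $i>0$.
Since
$$\lfloor t'\alpha\rfloor-\lfloor t\alpha\rfloor\in
\lfloor(t'-t)\alpha\rfloor+\{0,1\}^n,$$
each $u\in A_m(w)$ lies in a cube $P_k+\{0,1\}^n$. Take $k\in\Z$ least
with this property. Then $u-P_k$ has exactly $m-k$ ones, and by
minimality one of them is in the direction $P_k-P_{k-1}$. Therefore
$$\rho_w(m)\le\sum_k\binom{n-1}{m-k-1}=2^{n-1}.\qquad\Box$$

\end{document}
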